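\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Flat resolutions as directed colimits of free ones]
{Complete flat resolutions as directed colimits\\ of free ones}
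\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any right countably coherent ring, we show that every F-totally acyclic complex of flat right modules is a directed colimit of F-totally acyclic complexes of countably generated free modules. This removes the dualizing complex from a theorem of Positselski and replaces flat terms by free ones. Consequently, a module over such a ring is Gorenstein-flat if and only if it is a directed colimit of countably presentable Gorenstein-projective modules. Over an arbitrary ring, every Gorenstein-flat module is still a directed colimit of Gorenstein-projectives, and we find the optimal general bound on their size. In particular, countable coherence cannot be dropped, even for commutative rings. It cannot be dropped for modules of finite flat dimension either: a module of flat dimension~$1$ need not be a directed colimit of modules of finite projective dimension. For Gorenstein-injective modules over Noetherian rings, we show that the dualizing complex cannot be removed, and that the known bound $2^{|R|+\aleph_0}$ is optimal.
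\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip

By the theorem of Govorov and Lazard~\cite{Gov,Laz}, a module is flat if and only if it is a directed colimit of finitely generated projective modules. Is there such a description of Gorenstein-flat modules?

The literal analogue is true over Iwanaga--Gorenstein rings~\cite[Theorem~10.3.8]{EJ}. It fails already for commutative Artinian rings, where a Gorenstein-flat module need not be a directed colimit of finitely generated Gorenstein-projective ones~\cite{BK,HJ}. So the best one can hope for in general is a description by countably presentable modules.

Positselski~\cite{Pos} obtained several results in this direction. He proved that, over a right countably coherent ring, the following right modules are directed colimits of countably presentable modules of the same kind: modules of flat dimension at most~$n$, flatly coresolved modules, and Gorenstein-flat modules \cite[Corollaries~5.2 and~6.2, Theorem~10.2]{Pos}. He proved the corresponding assertion for F-totally acyclic complexes under an additional hypothesis: either the ring has a dualizing complex of right countable type, or it is commutative Noetherian with countable spectrum \cite[Theorems~8.3 and~9.2]{Pos}. The complexes in these colimits have countably presentable \emph{flat} terms.

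In this paper we remove the additional hypothesis and make the terms \emph{free}. Over any right countably coherent ring, every F-totally acyclic complex is a directed colimit of F-totally acyclic complexes of countably generated free modules (Theorem~\ref{main-theorem}). This yields a Gorenstein version of the Govorov--Lazard theorem: over such a ring, the Gorenstein-flat modules are exactly the directed colimits of countably presentable Gorenstein-projective modules. Over a completely arbitrary ring, they are exactly the directed colimits of projectively coresolved Gorenstein-flat modules (Corollary~\ref{govorov-lazard-cor}).

The closest earlier result relating these two classes is due to \v Saroch and \v S\v tov\'\i\v cek, who presented every Gorenstein-flat module as the quotient of a projectively coresolved one by a flat submodule~\cite[Theorem~4.11]{SS}. More recently, Stergiopoulou~\cite{Ste} showed that a countably presentable Gorenstein-flat module over any ring has Gorenstein-projective dimension at most~$1$, and admits a coresolution by countably presentable flat modules. Our proof rests on a fact about arbitrary complexes: every complex of flat modules is a directed colimit of copies of a single complex of free modules, with transition maps homotopic to the identity (Corollary~\ref{all-complexes-cor}). For semi-flat complexes, a Govorov--Lazard theorem with perfect complexes was proved by Christensen and Holm~\cite{CH}.

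It is then natural to ask whether countable coherence can be removed as well. We show that it cannot, and that the cardinality bounds are optimal. For a ring of infinite cardinality~$\nu$, our theorem produces modules with at most~$\nu$ generators and relations. For every~$\nu$ we construct a commutative ring of this cardinality for which fewer than~$\nu$ generators and relations do not suffice, even if arbitrary submodules of flat modules are allowed in the colimit (Theorem~\ref{gorenstein-flat-example}).

The same happens for flat dimension. Over a ring of cardinality~$\aleph_m$, the results of~\cite{Pos} present a module of flat dimension~$n$ as a directed colimit of modules of projective dimension at most $n+m+1$. We show that this bound is attained for all $n\ge1$ and $m\ge0$. Over larger rings, a module of flat dimension~$1$ need not be a directed colimit of modules of finite projective dimension at all (Theorem~\ref{flat-dimension-example}).

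On the injective side the dualizing complex turns out to be essential. Over a commutative Noetherian ring of infinite cardinality~$\rho$, Gorenstein-injective modules are directed colimits of Gorenstein-injective modules of cardinality at most~$2^\rho$, and of cardinality at most~$\rho$ if there is a dualizing complex \cite[Corollaries~13.4 and~15.4]{Pos}. We show that $2^\rho$ is optimal for every~$\rho$ (Theorem~\ref{injective-example}). A related failure was found by Hua, Li, and Zhang~\cite{HLZ}, who constructed a commutative Noetherian local ring over which Gorenstein-injective modules are not closed under direct sums.

Sections~\ref{flat-complexes-secn}--\ref{main-secn} contain the positive results. Section~\ref{stalk-secn} describes the rings used in the counterexamples of Sections~\ref{flat-dimension-secn} and~\ref{gorenstein-flat-secn}. Gorenstein-injective modules are treated in Section~\ref{injective-secn}.

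\Section{Complexes of Flat Modules as Directed Colimits}
\label{flat-complexes-secn}

In this section $R$ is an arbitrary associative ring. Modules are right modules unless stated otherwise. Complexes are unbounded and cohomologically graded, and $Z^n(C^\bu)$ denotes the module of cocycles in degree~$n$.

The first lemma is known. It follows from the work of Neeman~\cite[Section~8]{Nee}, whose argument we reproduce.

\begin{lem} \label{approximation-lemma}
For any complex of flat modules $F^\bu$ there is an exact sequence
\begin{equation} \label{approximation}
0\rarrow K^\bu\rarrow P^\bu\rarrow F^\bu\rarrow0,
\end{equation}
where $P^\bu$ is a complex of free modules and $K^\bu$ is an acyclic complex of flat modules with flat modules of cocycles. The map $P^\bu\ot_RN\rarrow F^\bu\ot_RN$ is a quasi-isomorphism for every left $R$-module~$N$.
\end{lem}

\begin{proof}
Let $\sS$ be a set of representatives of all complexes of finitely generated free modules. Write $F^\bu=Q^\bu/L^\bu$, where $Q^\bu$ has free terms. By the Eklof--Trlifaj theorem~\cite[Theorem~2]{ET}, applied in the category of complexes, there is an embedding $L^\bu\rarrow K^\bu$ such that $K^\bu/L^\bu$ is filtered by~$\sS$ and $\Ext^1(S^\bu,K^\bu)=0$ for all $S^\bu\in\sS$. Let $P^\bu$ be the pushout of $Q^\bu\longleftarrow L^\bu\rarrow K^\bu$. It is an extension of $K^\bu/L^\bu$ by $Q^\bu$, so its terms are free, and it fits into a sequence~\eqref{approximation}. Hence the terms of $K^\bu$ are flat. Since $\sS$ is closed under shifts, every morphism $S^\bu\rarrow K^\bu$ with $S^\bu\in\sS$ is null-homotopic.

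Let $g^n\colon X^n\rarrow Z^n(K^\bu)$ be a map from a finitely presentable module. Given $g^i\colon X^i\rarrow Z^i(K^\bu)$ with $X^i$ finitely presentable, use the flatness of $K^i$ to write $g^i=f^is^i$, where $s^i\colon X^i\rarrow S^i$, $f^i\colon S^i\rarrow K^i$, and $S^i$ is finitely generated free. Let $X^{i+1}$ be the cokernel of~$s^i$, and let $g^{i+1}$ be induced by~$df^i$. We obtain a complex $S^n\rarrow S^{n+1}\rarrow\dotsb$ and a morphism $f\colon S^\bu\rarrow K^\bu$. Write $f=dh+hd$. As $ds^n=0$, we have $g^n=dhs^n$, so $g^n$ lifts to $K^{n-1}$.

Thus $K^{n-1}\rarrow Z^n(K^\bu)$ is a pure epimorphism for every~$n$. Therefore $K^\bu$ is acyclic, its modules of cocycles are flat, and $K^\bu\ot_RN$ is acyclic for all~$N$. The last assertion follows, since \eqref{approximation} stays exact after tensoring with~$N$.
\end{proof}

The following proposition is the main result of this section.

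\begin{prop} \label{colimit-prop}
In the setting of Lemma~\ref{approximation-lemma}, let\/ $\sP$ be a family of subcomplexes of $P^\bu$ which is directed by inclusion and has union~$P^\bu$. Then $F^\bu$ is a directed colimit of complexes belonging to\/~$\sP$.
\end{prop}

The transition maps will not be the inclusions. Call a homogeneous $R$-linear map $P^\bu\rarrow K^\bu$ \emph{small} if its image is contained in a finitely generated graded submodule of~$K^\bu$. Let $\sE$ be the set of endomorphisms of the complex $P^\bu$ of the form
$$
u=1-(dh+hd), \qquad h\colon P^\bu\rarrow K^\bu \text{ a small map of degree~$-1$}.
$$
For $u\in\sE$ the map $1-u$ is small. So $u$ preserves $K^\bu$ and induces the identity on~$F^\bu$. The set $\sE$ is closed under composition: if $u$, $u'\in\sE$ correspond to $h$,~$h'$, then $u'u$ corresponds to $h+h'u$.

\begin{lem} \label{killing-lemma}
Every finite set of homogeneous elements of $K^\bu$ is annihilated by some $u\in\sE$.
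\end{lem}

\begin{proof}
First consider a cocycle $z\in Z^n(K^\bu)$. We use the idea of Villamayor's flatness criterion~\cite[Proposition~2.2]{Cha}. The module $P^n/Z^n(K^\bu)$ is an extension of $F^n$ by $Z^{n+1}(K^\bu)$, so it is flat, and $Z^n(K^\bu)$ is pure in~$P^n$. Write $z=\sum_{i=1}^se_ir_i$, where the $e_i$ are distinct elements of a basis of~$P^n$. By purity, $z=\sum_iz_ir_i$ for some $z_i\in Z^n(K^\bu)$. Choose $c_i\in K^{n-1}$ with $dc_i=z_i$. Put $h(e_i)=c_i$, and let $h$ vanish on the other basis elements and in the other degrees. Then $(dh+hd)(z)=dh(z)=z$, so the corresponding $u\in\sE$ annihilates~$z$.

For an arbitrary $x\in K^n$, choose $u\in\sE$ with $u(dx)=0$. Then $u(x)$ is a cocycle of $K^\bu$, so $u'u(x)=0$ for some $u'\in\sE$. Finally, if $u$ annihilates $x_1,\dotsc,x_{t-1}$ and $u'$ annihilates $u(x_t)$, then $u'u$ annihilates $x_1,\dotsc,x_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{colimit-prop}]
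Let $\sD$ be the category whose objects are the members of $\sP$ and whose morphisms $P_1^\bu\rarrow P_2^\bu$ are the restrictions of those $u\in\sE$ for which $u(P_1^\bu)\subset P_2^\bu$. Any $u\in\sE$ defines a morphism out of any object $P_1^\bu$. Indeed, $u(P_1^\bu)$ lies in the sum of $P_1^\bu$ and a finitely generated graded submodule, hence in a member of~$\sP$.

The category $\sD$ is filtered. Any two objects map to a third one by inclusions. Let two morphisms $P_1^\bu\rightrightarrows P_2^\bu$ be given by $u$, $v\in\sE$. The map $u-v$ is small, so Lemma~\ref{killing-lemma} provides $w\in\sE$ with $wu=wv$. The morphism out of $P_2^\bu$ defined by $w$ coequalizes the given pair.

The projections $P_1^\bu\rarrow F^\bu$ are compatible with the morphisms of $\sD$, and so induce a map $\varinjlim_{P_1^\bu\in\sD}P_1^\bu\rarrow F^\bu$. It is surjective because the union of $\sP$ is~$P^\bu$. It is injective because every homogeneous element of $P_1^\bu\cap K^\bu$ is annihilated by a morphism of~$\sD$, again by Lemma~\ref{killing-lemma}. Finally, every small filtered category receives a cofinal functor from a directed poset~\cite[Theorem~1.5]{AR}.
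\end{proof}

\begin{cor} \label{all-complexes-cor}
Over any ring, every complex of flat modules $F^\bu$ is a directed colimit of copies of the complex of free modules $P^\bu$ from Lemma~\ref{approximation-lemma}, with all transition maps homotopic to the identity.
\end{cor}

\begin{proof}
Take $\sP=\{P^\bu\}$. The transition maps then belong to~$\sE$.
\end{proof}

\Section{Small F-Totally Acyclic Subcomplexes}
\label{small-secn}

Given an infinite cardinal $\kappa$, we call a module \emph{$\kappa$-presentable} if it has a presentation with \emph{fewer than} $\kappa$ generators and relations. So ``countably presentable'' means $\aleph_1$-presentable. For a regular cardinal $\kappa$, a ring $R$ is \emph{right $<\kappa$-coherent} if its finitely generated right ideals are $\kappa$-presentable. Equivalently, the kernel of any morphism of finitely generated free right modules has fewer than $\kappa$ generators (see~\cite[Section~1]{Pos}). For $\kappa=\aleph_1$ one speaks of \emph{right countably coherent} rings. A ring of infinite cardinality $\nu$ is always $<\nu^+$-coherent.

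A complex of flat modules $F^\bu$ is \emph{F-totally acyclic} if it is acyclic and $F^\bu\ot_RJ$ is acyclic for all injective left modules~$J$.

\begin{prop} \label{reflection-prop}
Let $\kappa$ be an uncountable regular cardinal and $R$ be a right $<\kappa$-coherent ring. Let $P^\bu$ be an F-totally acyclic complex of free modules, with a basis chosen in each degree. Then any set of fewer than $\kappa$ basis elements is contained in a set of fewer than $\kappa$ basis elements spanning an F-totally acyclic subcomplex.
\end{prop}

The role of the dualizing complex in~\cite{Pos} is to reduce all the injective test modules to a single small object. The next lemma replaces this reduction. Its proof is the product argument familiar from the theory of Mittag-Leffler modules. For a set $\Sigma$ of basis elements, $\Sigma R$ denotes its span.

\begin{lem} \label{uniform-lemma}
Let $R$ be any ring and $P^\bu$ be an F-totally acyclic complex of free modules with chosen bases. For any finite set $\Sigma$ of basis elements of $P^n$ there is a finite set $\Theta$ of basis elements of $P^{n-1}$ with the following property. For every injective left module $J$, every cocycle of $P^\bu\ot_RJ$ lying in $\Sigma R\ot_RJ$ belongs to $d(\Theta R\ot_RJ)$.
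\end{lem}

\begin{proof}
Otherwise, for every finite $\Theta$ there are an injective module $J_\Theta$ and a cocycle $c_\Theta\in\Sigma R\ot_RJ_\Theta$ outside $d(\Theta R\ot_RJ_\Theta)$. The module $J=\prod_\Theta J_\Theta$ is injective. Both $\Sigma$ and $d\Sigma$ lie in spans of finitely many basis elements, and tensoring with a finitely generated free module commutes with products. So the family $(c_\Theta)$ defines a cocycle $c\in\Sigma R\ot_RJ$. By assumption $c=db$, and $b\in\Theta R\ot_RJ$ for some finite~$\Theta$. Applying the projection $J\rarrow J_\Theta$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reflection-prop}]
To each finite set $\Sigma$ of basis elements of some $P^n$, assign a set $\gamma(\Sigma)$ of fewer than $\kappa$ basis elements such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $d(\Sigma R)\subset\gamma(\Sigma)R$;
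\item $\gamma(\Sigma)$ contains a set $\Theta$ as in Lemma~\ref{uniform-lemma};
\item every cocycle of $P^\bu$ lying in $\Sigma R$ belongs to $d(\gamma(\Sigma)R)$.
\end{enumerate}
Condition~(iii) can be met because $P^\bu$ is acyclic and the kernel of $d$ on $\Sigma R$ has fewer than $\kappa$ generators. This is the only use of coherence.

Close the given set under the operation $\gamma$ in countably many steps. As $\kappa$ is uncountable and regular, the resulting set has cardinality less than~$\kappa$. Its span $T^\bu$ is a subcomplex by~(i), and is acyclic by~(iii). For injective $J$, the complex $T^\bu\ot_RJ$ is a subcomplex of $P^\bu\ot_RJ$, and each of its cocycles involves only finitely many basis elements. So it is acyclic by~(ii).
\end{proof}

\Section{F-Totally Acyclic Complexes and Gorenstein-Flat Modules}
\label{main-secn}

\begin{thm} \label{main-theorem}
Let $\kappa$ be an uncountable regular cardinal and $R$ be a right $<\kappa$-coherent ring. \par
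\textup{(a)} Every F-totally acyclic complex of flat right $R$-modules is a directed colimit of F-totally acyclic complexes of free modules of rank less than~$\kappa$. \par
\textup{(b)} The category of F-totally acyclic complexes of flat right $R$-modules is $\kappa$-accessible. Its $\kappa$-presentable objects are the F-totally acyclic complexes with $\kappa$-presentable terms.
\end{thm}

\begin{proof}
Let $F^\bu$ be F-totally acyclic, and choose a sequence~\eqref{approximation}. By the last assertion of Lemma~\ref{approximation-lemma}, the complex $P^\bu$ is F-totally acyclic. Fix bases in its terms, and let $\sP$ be the family of F-totally acyclic subcomplexes spanned by fewer than $\kappa$ basis elements. By Proposition~\ref{reflection-prop}, this family is directed and has union~$P^\bu$. Proposition~\ref{colimit-prop} now proves~(a).

For~(b), note that F-totally acyclic complexes are closed under directed colimits in the category of all complexes. Write $F^\bu=\varinjlim_{\xi\in\Xi}P_\xi^\bu$ as in~(a). The directed subsets $\Xi'\subset\Xi$ of cardinality less than $\kappa$ form a $\kappa$-directed poset, and $F^\bu$ is the colimit of the complexes $\varinjlim_{\xi\in\Xi'}P_\xi^\bu$ over this poset. These complexes are F-totally acyclic and have $\kappa$-presentable terms. Complexes with $\kappa$-presentable terms are $\kappa$-presentable in the category of all complexes~\cite[Lemma~1.5(c)]{Pos}, hence also in our subcategory. So the subcategory is $\kappa$-accessible. Any $\kappa$-presentable object of it is a retract of one of the complexes just constructed, and therefore has $\kappa$-presentable terms.
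\end{proof}

For $\kappa=\aleph_1$, part~(b) is \cite[Theorem~8.3]{Pos} with the dualizing complex removed. For a commutative Noetherian ring, it is \cite[Theorem~9.2]{Pos} with no restriction on the spectrum. The colimit in part~(a) cannot be $\kappa$-directed in general, since a $\kappa$-presentable flat module would then be a direct summand of a free one.

A module is \emph{Gorenstein-flat} if it is isomorphic to $Z^0(F^\bu)$ for an F-totally acyclic complex~$F^\bu$. It is \emph{projectively coresolved Gorenstein-flat}, or \emph{PGF}, if $F^\bu$ can be chosen with projective terms. A module is \emph{Gorenstein-projective} if it is a module of cocycles of an acyclic complex of projectives $P^\bu$ such that $\Hom_R(P^\bu,Q)$ is acyclic for all projective~$Q$. We need the following results of \v Saroch and \v S\v tov\'\i\v cek.

\begin{prop} \label{ss-prop}
\textup{(a)} Over any ring, Gorenstein-flat modules are closed under directed colimits. \par
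\textup{(b)} Over any ring, PGF modules are Gorenstein-projective. \par
\textup{(c)} Over a right countably coherent ring, countably presentable Gorenstein-projective right modules are PGF.
\end{prop}

\begin{proof}
Part~(a) is contained in \cite[Corollary~4.12]{SS}, and part~(b) in \cite[Theorem~4.4]{SS}. For~(c), see \cite[Theorem~4.9 and the remark following Example~4.10]{SS}.
\end{proof}

\begin{cor} \label{govorov-lazard-cor}
Let $R$ be a ring and $M$ be a right $R$-module. \par
\textup{(a)} The module $M$ is Gorenstein-flat if and only if it is a directed colimit of PGF modules. In this case it is a directed colimit of copies of one PGF module. \par
\textup{(b)} If $R$ is right $<\kappa$-coherent, with $\kappa$ uncountable and regular, then $M$ is Gorenstein-flat if and only if it is a directed colimit of $\kappa$-presentable PGF modules. \par
\textup{(c)} If $R$ is right countably coherent, then $M$ is Gorenstein-flat if and only if it is a directed colimit of countably presentable Gorenstein-projective modules.
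\end{cor}

\begin{proof}
The ``if'' assertions in (a) and~(b) hold by Proposition~\ref{ss-prop}(a). For the converses, write $M=Z^0(F^\bu)$ with $F^\bu$ F-totally acyclic. Apply the functor $Z^0$, which preserves directed colimits, to Corollary~\ref{all-complexes-cor} and to Theorem~\ref{main-theorem}(a), respectively. In the first case $P^\bu$ is F-totally acyclic by Lemma~\ref{approximation-lemma}. In the second case, $Z^0(T^\bu)$ is the cokernel of $T^{-2}\rarrow T^{-1}$ for any acyclic complex $T^\bu$, so the modules obtained are $\kappa$-presentable. Part~(c) follows from~(b) and Proposition~\ref{ss-prop}(b,c).
\end{proof}

\begin{rem}
In part~(c), the words ``countably presentable'' cannot be replaced by ``finitely presentable''~\cite{BK,HJ}. They cannot be omitted either: Zhang~\cite{Zha} constructed a commutative coherent ring with a Gorenstein-projective module that is not Gorenstein-flat.
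\end{rem}

\Section{Rings with an Exceptional Stalk}
\label{stalk-secn}

In the rest of the paper all rings are commutative, and $k$ is the field with two elements. An unadorned tensor product is taken over~$k$, and $N^*=\Hom_k(N,k)$.

Let $B\rarrow B'$ be a homomorphism of nonzero, at most countable $k$-algebras, and let $\nu$ be an infinite cardinal. Consider the compact space $X=\{0,1\}^\nu$ and its point $o$ with all coordinates zero. Let $R=R(B,B',\nu)$ be the $B$-algebra of all pairs $(b,f)$, where $b\in B$ and $f\colon X\rarrow B'$ is a locally constant function such that $f(o)$ is the image of~$b$. A locally constant function depends on finitely many coordinates only. Hence $|R|=\nu$.

Every clopen set $\Omega\subset X$ defines an idempotent $e_\Omega\in R$. It is $(1,1_\Omega)$ if $o\in\Omega$, and $(0,1_\Omega)$ otherwise. For $x\in X$, the \emph{stalk} $N_x=\varinjlim_{\Omega\ni x}e_\Omega N$ of an $R$-module $N$ is its localization at the multiplicative set $\{e_\Omega\mid x\in\Omega\}$. By compactness, a module whose stalks all vanish is zero. The maps $(b,f)\mapsto b$ and $(b,f)\mapsto f(x)$ give isomorphisms
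$$
R_o\simeq B, \qquad R_x\simeq B' \quad\text{for $x\ne o$}.
$$
We view $B$-modules as $R$-modules via $R\rarrow R_o$. Flat $B$-modules are then flat over~$R$.

\begin{lem} \label{stalk-lemma}
Suppose that a $B$-module $M$ is, as an $R$-module, a directed colimit of $\nu$-presentable $R$-modules~$N_\xi$. Then $M\ot_BB'$ is a directed colimit of $B'$-modules isomorphic to $(N_\xi)_{x_\xi}$, for suitable points $x_\xi\ne o$.
\end{lem}

\begin{proof}
Choose a presentation of $N_\xi$ with fewer than $\nu$ generators and relations. The entries of its matrix together depend on fewer than $\nu$ coordinates. Pick a coordinate on which none of them depends, and let $x_\xi$ be the point differing from $o$ in this coordinate only. For each entry $(b,f)$, the element $f(x_\xi)=f(o)$ is the image of~$b$. Hence $(N_\xi)_{x_\xi}\simeq(N_\xi)_o\ot_BB'$. On the other hand, $M=M_o=\varinjlim_\xi(N_\xi)_o$, and it remains to tensor with~$B'$.
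\end{proof}

\Section{Modules of Finite Flat Dimension without Coherence}
\label{flat-dimension-secn}

Over a $<\aleph_{m+1}$-coherent ring, any module of flat dimension $n$ is a directed colimit of $\aleph_{m+1}$-presentable modules of flat dimension at most~$n$ and projective dimension at most $n+m+1$. This follows from \cite[Proposition~4.1 and Corollary~2.4]{Pos}; the case $m=0$ is \cite[Corollaries~5.2 and~5.3]{Pos}. Taking $\nu=\aleph_m$ below shows that the bounds $\aleph_{m+1}$ and $n+m+1$ are both optimal.

\begin{thm} \label{flat-dimension-example}
Let $n\ge1$ be an integer and $\nu$ be an infinite cardinal. There are a commutative ring $R$ of cardinality $\nu$ and a simple $R$-module $M$ of flat dimension $n$ with the following properties. \par
\textup{(a)} The module $M$ is not a directed colimit of $\nu$-presentable modules of finite flat dimension. \par
\textup{(b)} If $\nu\ge\aleph_m$ for an integer $m\ge0$, then $M$ is not a directed colimit of modules of projective dimension at most $n+m$. \par
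\textup{(c)} If $\nu\ge\aleph_\omega$, then $M$ is not a directed colimit of modules of finite projective dimension.
\end{thm}

Let $\Lambda$ be the ring of locally constant functions $X\rarrow k$. This is the free Boolean ring on the $\nu$ coordinate functions. Let $k_o$ be its residue field at~$o$.

\begin{lem} \label{pierce-lemma}
The $\Lambda$-module $k_o$ is injective. If $\nu\ge\aleph_m$, then $\pd_\Lambda k_o\ge m+1$.
\end{lem}

\begin{proof}
The functor $\Hom_\Lambda(N,k_o)=(N_o)^*$ is exact in~$N$, which proves the first assertion. The ring $\Lambda$ is free over the subring generated by any $\aleph_m$ of the coordinate functions, so for the second assertion we may assume $\nu=\aleph_m$. By a theorem of Pierce~\cite{Pie}, the ideal generated by the free generators in a free Boolean ring on $\aleph_m$ generators has projective dimension~$m$. The quotient by this ideal is $k_o$. It is not projective, because $o$ is not an isolated point. So its projective dimension is $m+1$.
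\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat-dimension-example}]
Put $B=k[t_1,\dotsc,t_n]$, $\m=(t_1,\dotsc,t_n)$, $B'=B/\m^2$, and $R=R(B,B',\nu)$. Let $M=B/\m=k$. Since $B$ is a localization of $R$, the flat dimension of $M$ over $R$ is~$n$. Over the Artinian local ring $B'$, all modules of finite flat dimension are free. Hence, if an $R$-module $N$ has finite flat dimension, then $N_x$ is a free $B'$-module for all $x\ne o$.

If (a) failed, Lemma~\ref{stalk-lemma} would make $M\ot_BB'=k$ a directed colimit of free $B'$-modules. But $k$ is not flat over~$B'$.

For (b) and~(c), let $N$ be an $R$-module of finite projective dimension~$p$. We claim that
\begin{equation} \label{pd-inequality}
\Tor_n^B(N_o,k)\ne0 \quad\Longrightarrow\quad p\ge n+\pd_\Lambda k_o.
\end{equation}
We have $R/\m R=\Lambda$. Tensoring a projective resolution of $N$ of length $p$ with $\Lambda$ gives a complex of projective $\Lambda$-modules $C_p\rarrow\dotsb\rarrow C_0$. For $i>0$, its homology $H_i$ has stalk $\Tor_i^{B'}(N_x,k)=0$ at $x\ne o$, and stalk $\Tor_i^B(N_o,k)$ at~$o$. Therefore $H_i=0$ for $i>n$. Moreover, $H_n$ is annihilated by all $e_\Omega$ with $o\notin\Omega$, so it is a direct sum of copies of~$k_o$.

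Suppose $\Tor_n^B(N_o,k)\ne0$. Then $p\ge n$, and the cokernel $D$ of $C_{n+1}\rarrow C_n$ has projective dimension at most $p-n$ over~$\Lambda$. It contains $H_n$, and hence a copy of~$k_o$. This copy is a direct summand of $D$, as $k_o$ is injective. This proves~\eqref{pd-inequality}.

By \eqref{pd-inequality} and Lemma~\ref{pierce-lemma}, the functor $N\mapsto\Tor_n^B(N_o,k)$ vanishes on all the modules allowed in (b) or~(c). This functor preserves directed colimits, and it does not vanish on~$M$.
\end{proof}

\Section{Gorenstein-Flat Modules without Coherence}
\label{gorenstein-flat-secn}

We now show that the bound in Theorem~\ref{main-theorem} and Corollary~\ref{govorov-lazard-cor}(b) is optimal. For $\nu=\aleph_1$, the next theorem also shows that countable coherence cannot be omitted from \cite[Corollary~6.2 and Theorem~10.2]{Pos}.

\begin{thm} \label{gorenstein-flat-example}
For every infinite cardinal $\nu$ there are a commutative ring $R$ of cardinality $\nu$ and a Gorenstein-flat $R$-module $M$ which is not a directed colimit of $\nu$-presentable submodules of flat modules. Consequently, there is an F-totally acyclic complex over $R$ which is not a directed colimit of acyclic complexes of $\nu$-presentable flat modules.
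\end{thm}

The construction uses two complexes over the algebra $T=k[y,z]/(y,z)^2$. These complexes, and the idea of combining them over $T\ot T$ to get an F-totally acyclic complex, appear in the paper of Dai and Hu~\cite[Section~3.1]{DH}, who trace them to earlier work. On the free $T$-module with basis $e_0,e_1,\dotsc$, define endomorphisms
$$
u(e_{2i})=ye_i, \qquad u(e_{2i+1})=ze_i, \qquad v(e_i)=ye_{2i}+ze_{2i+1}.
$$
Let $U^\bu$ and $V^\bu$ be the complexes having this module in every degree, with differentials $u$ and~$v$, respectively.

\begin{lem} \label{two-complexes-lemma}
The complexes $U^\bu$ and $V^\bu\ot_TT^*$ are acyclic. The complexes $V^\bu$ and $U^\bu\ot_TT^*$ have nonzero cohomology in every degree.
\end{lem}

\begin{proof}
For $N=T$ or $T^*$, write $N=N_0\oplus N_1$, where $y$ and $z$ map $N_0$ into $N_1$ and annihilate~$N_1$. Each of the four differentials is determined by a map $N_0^{(\omega)}\rarrow N_1^{(\omega)}$. The cohomology in any degree is the direct sum of the kernel and the cokernel of this map.

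For $N=T$ we take $N_0=k$ and $N_1=ky\oplus kz$. The map given by $u$ is bijective, and the one given by $v$ is not surjective. For $N=T^*$ we take $N_0=ky^*\oplus kz^*$ and $N_1=k1^*$, using the dual basis. The map given by $v$ sends $e_i\ot y^*$ to $e_{2i}\ot1^*$ and $e_i\ot z^*$ to $e_{2i+1}\ot1^*$, so it is bijective. The map given by $u$ annihilates $e_0\ot z^*$.
\end{proof}

Tensor products of complexes are totalized by direct sums, so the K\"unneth formula over $k$ applies to them.

\begin{proof}[Proof of Theorem~\ref{gorenstein-flat-example}]
Put $B=T\ot T$, and consider the complex of free $B$-modules $P^\bu=V^\bu\ot U^\bu$ and the $B$-module $W=T\ot T^*$. For any $T$-modules $N'$ and~$N''$,
$$
P^\bu\ot_B(N'\ot N'')\simeq(V^\bu\ot_TN')\ot(U^\bu\ot_TN'').
$$
We have $B^*=T^*\ot T^*$ and $W^*=T^*\ot T$. By Lemma~\ref{two-complexes-lemma}, the complexes $P^\bu$, $P^\bu\ot_BB^*$, and $P^\bu\ot_BW^*$ are acyclic, while $P^\bu\ot_BW$ has nonzero cohomology in every degree.

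Let $B'=B\ltimes W$ be the trivial extension, a finite local ring, and put $R=R(B,B',\nu)$. Then $P^\bu$ is an acyclic complex of flat $R$-modules. Let us check that it is F-totally acyclic over~$R$.

As a $B$-module, $R$ is a direct sum of copies of $B$ and~$W$. An injective $R$-module $J$ is a direct summand of a product of copies of~$R^*$. So, as a $B$-module, $J$ is a direct summand of a product of copies of $B^*$ and~$W^*$. These two modules are finite-dimensional, so such a product is also a direct sum of copies of them. Hence $P^\bu\ot_BJ$ is acyclic. This applies to the direct summands $e_\Omega J$ as well, and therefore
$$
P^\bu\ot_RJ=P^\bu\ot_BJ_o=\varinjlim\nolimits_{\Omega\ni o}P^\bu\ot_Be_\Omega J
$$
is acyclic. Thus $M=Z^0(P^\bu)$ is a Gorenstein-flat $R$-module.

Suppose that $M$ is a directed colimit of $\nu$-presentable submodules of flat $R$-modules. By Lemma~\ref{stalk-lemma}, $M'=M\ot_BB'$ is a directed colimit of $B'$-modules $L_\xi$ admitting embeddings into flat $B'$-modules~$F_\xi$. Send an element of $L_\eta$ to the family of its images in the modules $L_\xi\subset F_\xi$, $\xi\ge\eta$. This defines an embedding
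$$
M'\rarrow\varinjlim\nolimits_\eta\prod\nolimits_{\xi\ge\eta}F_\xi.
$$
Since $B'$ is Artinian and local, the right-hand side is flat, and hence free. So the $B'$-linear maps $M'\rarrow B'$ separate the elements of~$M'$.

On the other hand, the complex $\Hom_B(P^\bu,B')=(P^\bu\ot_B(B^*\oplus W^*))^*$ is acyclic. So every $B$-linear map $M\rarrow B'$ extends to~$P^0$. Equivalently, every $B'$-linear map $M'\rarrow B'$ factors through $M'\rarrow P^0\ot_BB'$. As $M$ is the cokernel of $P^{-2}\rarrow P^{-1}$, the kernel of the latter map is
$$
H^{-1}(P^\bu\ot_BB')=H^{-1}(P^\bu\ot_BW)\ne0.
$$
This is a contradiction.

The last assertion of the theorem holds for $P^\bu$. Indeed, the modules of cocycles of an acyclic complex of $\nu$-presentable flat modules are $\nu$-presentable submodules of flat modules.
\end{proof}

\Section{Gorenstein-Injective Modules without a Dualizing Complex}
\label{injective-secn}

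An acyclic complex of injective modules $I^\bu$ is \emph{totally acyclic} if $\Hom_R(J,I^\bu)$ is acyclic for all injective~$J$. The modules of cocycles of such complexes are called \emph{Gorenstein-injective}. They are closed under products, and they satisfy $\Ext^i_R(J,{-})=0$ for $i>0$ and $J$ injective.

The following theorem shows that the bound $2^\rho$ given by \cite[Theorem~13.3 and Corollary~13.4]{Pos} is optimal. So, in contrast with Theorem~\ref{main-theorem}, the dualizing complex cannot be removed from \cite[Theorem~15.1]{Pos}.

\begin{thm} \label{injective-example}
For every infinite cardinal $\rho$ there are a commutative Noetherian ring $R$ of cardinality $\rho$ and Krull dimension~$1$, and a Gorenstein-injective $R$-module $Z$ which is not a directed colimit of Gorenstein-injective modules of cardinality less than~$2^\rho$.
\end{thm}

We use a construction of Hochster. In the ring $k[t_\alpha^3,t_\alpha^4,t_\alpha^5\mid\alpha<\rho]$, invert all the elements lying outside the union of the prime ideals $\p_\alpha=(t_\alpha^3,t_\alpha^4,t_\alpha^5)$. Denote the resulting domain by $A$ and its field of fractions by~$Q$. By~\cite[Proposition~1]{Hoc}, the ring $A$ is Noetherian and its maximal ideals are precisely the ideals $\m_\alpha=\p_\alpha A$. The local ring $A_{\m_\alpha}$ is the localization of $L_\alpha[t_\alpha^3,t_\alpha^4,t_\alpha^5]$ at the origin, where $L_\alpha=k(t_\beta\mid\beta\ne\alpha)$. In particular, $A$ has dimension~$1$.

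The element $a_\alpha=t_\alpha^3$ lies in no maximal ideal other than~$\m_\alpha$, and $A/a_\alpha A\simeq L_\alpha\ot T$. Here $T$ is the algebra from Section~\ref{gorenstein-flat-secn}, with $y=t_\alpha^4$ and $z=t_\alpha^5$. Put
$$
R=A\ot T, \qquad C=A\ot T^*, \qquad H(Y)=\Ext^1_R(C,Y)
$$
for any $R$-module~$Y$. The ring $R$ is finite and free over~$A$. The injective $R$-modules are the direct summands of the modules $\Hom_A(R,J)=J\ot T^*$, with $J$ injective over~$A$.

\begin{lem} \label{product-lemma}
For any Gorenstein-injective $R$-module $Y$, the $A$-module $H(Y)$ is a product $\prod_{\alpha<\rho}H_\alpha(Y)$, where $H_\alpha(Y)$ is an $A_{\m_\alpha}$-module.
\end{lem}

\begin{proof}
As $A$ is a one-dimensional Noetherian domain, $Q/A=\bigoplus_\alpha Q/A_{\m_\alpha}$. In the exact sequence
$$
0\rarrow C\rarrow Q\ot T^*\rarrow\bigoplus\nolimits_\alpha(Q/A_{\m_\alpha})\ot T^*\rarrow0
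$$
the middle term is injective. Hence $H(Y)\simeq\prod_\alpha\Ext^2_R((Q/A_{\m_\alpha})\ot T^*,Y)$.
\end{proof}

\begin{lem} \label{local-piece-lemma}
For every $\alpha<\rho$ there is a Gorenstein-injective $R$-module $Z_\alpha$ such that $H(Z_\alpha)$ is nonzero and annihilated by~$a_\alpha$.
\end{lem}

\begin{proof}
Put $a=a_\alpha$ and $\overline A=A/aA=L_\alpha\ot T$, and consider the complex of free $\overline A$-modules $\overline V^\bu=L_\alpha\ot V^\bu$. Choose an exact sequence
$$
0\rarrow G^\bu\rarrow E^\bu\rarrow\overline V^\bu\rarrow0,
$$
where $E^\bu$ is a contractible complex of free $A$-modules. The terms of $G^\bu$ are projective, because $\pd_A\overline A=1$. The modules $H^{n+1}(G^\bu)\simeq H^n(\overline V^\bu)$ are nonzero and annihilated by~$a$.

Let $J$ be an injective $A$-module. Multiplication by $a$ is surjective on $J$, and its kernel $\overline J=\Tor_1^A(\overline A,J)$ is an injective $\overline A$-module. We obtain an exact sequence
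$$
0\rarrow\overline V^\bu\ot_{\overline A}\overline J\rarrow G^\bu\ot_AJ\rarrow E^\bu\ot_AJ\rarrow0.
$$
The module $\overline J$ is a direct sum of copies of $L_\alpha\ot T^*$, so the left-hand complex is acyclic by Lemma~\ref{two-complexes-lemma}. Hence $G^\bu\ot_AJ$ is acyclic.

Now consider the complex of projective $R$-modules $F^\bu=G^\bu\ot U^\bu$. It is acyclic since $U^\bu$ is. It is F-totally acyclic since
$$
F^\bu\ot_R(J\ot T^*)\simeq(G^\bu\ot_AJ)\ot(U^\bu\ot_TT^*).
$$
The cohomology of $F^\bu\ot_RC\simeq G^\bu\ot(U^\bu\ot_TT^*)$ is nonzero in every degree and annihilated by~$a$. The dual complex $I^\bu=(F^\bu)^*$ consists of injective modules, and $\Hom_R(N,I^\bu)=(F^\bu\ot_RN)^*$ for every $R$-module~$N$. So $I^\bu$ is totally acyclic. For $Z_\alpha=Z^0(I^\bu)$ we get $H(Z_\alpha)=H^{-1}(F^\bu\ot_RC)^*$, which has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{injective-example}]
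Put $Z=\prod_{\alpha<\rho}Z_\alpha$. Choose an element $h\in H(Z)=\prod_\alpha H(Z_\alpha)$ all of whose components are nonzero. Then $h\notin a_\alpha H(Z)$ for every~$\alpha$.

Suppose that $Z$ is a directed colimit of Gorenstein-injective modules. The functor $H$ preserves directed colimits, as $C$ is finitely generated and $R$ is Noetherian. So $h$ comes from $H(Y)$ for some term $Y$ of the diagram. It follows that $a_\alpha H(Y)\ne H(Y)$ for every~$\alpha$. In the decomposition of Lemma~\ref{product-lemma}, the element $a_\alpha$ acts invertibly on $H_\beta(Y)$ for $\beta\ne\alpha$. Therefore $H_\alpha(Y)\ne0$ for every~$\alpha$, and $|H(Y)|\ge2^\rho$. Since $H(Y)$ is a subquotient of a finite power of~$Y$, we conclude that $|Y|\ge2^\rho$.
\end{proof}

\begin{rem}
The same module fails to localize. A nonzero element of $A$ is invertible modulo $a_\alpha$ for all but finitely many~$\alpha$, so $h$ is not a torsion element. Hence
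$$
\Ext^1_{Q\ot T}(Q\ot T^*,\,Q\ot_AZ)\simeq Q\ot_AH(Z)\ne0.
$$
The ring $Q\ot T$ is the localization of $R$ at its minimal prime, and $Q\ot T^*$ is injective over it. So the localization of $Z$ at this prime is not Gorenstein-injective.
\end{rem}

\end{document}
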